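\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{proposition}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{open}{Open problem}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\sch}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title[Integration of the tetrahedral flow]{The Kontsevich tetrahedral flow\\ beyond the infinitesimal level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Kontsevich tetrahedral flow $\dot\cP=\cQ_{1:6}(\cP)$ is known to preserve the Jacobi identity infinitesimally and as a formal power series. We study its actual solutions. Near generic points of a real-analytic Poisson structure with nonzero cubic symbol, we integrate the flow to a smooth solution which consists of Poisson structures. Solutions of Gevrey class $s$ in time always stay Poisson if and only if $s=1$; counterexamples exist in every dimension $n\geqslant3$, and on affine tori for $n\geqslant4$. Finally, for every $n\geqslant2$ we give a cubic Poisson structure on $\R^n$ from which no smooth solution starts. In particular, the formal flow diverges.
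\end{abstract}
\maketitle

\subsection*{Introduction}
Does the tetrahedral flow really move Poisson structures, and do they remain Poisson when it does? Kontsevich introduced this flow in~\cite{Ascona} as a nonlinear partial differential equation, and stated that it preserves the class of real-analytic Poisson structures. Its right-hand side has two terms. Bouisaghouane and Kiselev~\cite{BK} found that they must be taken in the ratio $1:6$. Bouisaghouane, Buring and Kiselev~\cite{BBK} asked whether the balanced flow preserves all Poisson bi-vectors, and proved that it does so to first order in time.

The action of the graph complex~\cite{Ascona,Will,Jost,Or} extends that theorem to formal power series in time. Whether these series converge is an open problem in Kiselev's list~\cite[\S5]{Kis}. The first-order deformation is also known to be a Poisson coboundary on the plane~\cite{Ascona,B2D} and for Nambu brackets in dimensions three and four~\cite{BLK,JSK}. These results concern jets in time. They do not say whether the equation has a solution, or whether a smooth solution stays Poisson.

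We answer both questions. Theorem~\ref{ThLocal} strengthens the theorem of~\cite{BBK}, at generic points, to the existence of a true solution made of Poisson structures. Theorem~\ref{ThGevrey} finds the exact Gevrey regularity in time which forces a solution to stay Poisson. Theorem~\ref{ThNo} shows that existence at all points is false, even for polynomial data; this settles the convergence problem of~\cite{Kis} in the negative.

Several analytic ideas are borrowed. The passage from divergent series to true solutions follows the strategy used by \=Ouchi~\cite{Ouchi} for scalar equations; our task is to do this while keeping the Jacobi identity. Solutions which are flat in time go back to Tychonoff~\cite{Tych}, and smoothing by exponential weights to Kato~\cite{Kato}. The closest precedents for Theorem~\ref{ThNo} are \L ysik's divergence theorem for the Korteweg--de Vries equation~\cite{Lysik} and the non-existence theorems of Jeong and Oh for degenerate dispersive equations~\cite{JO}.

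Section~\ref{SecProblem} fixes the notation and states the results, which are proved in section~\ref{SecProof}. Two calculations, both of which can be done by hand, are placed in the appendices.

\section{The main problem: From cocycles to solutions}\label{SecProblem}
\subsection{The tetrahedral flow}
Let $\cP$ be a bi-vector on an affine real manifold $M^n$. We use affine coordinates; lower indices denote partial derivatives, and repeated indices are summed. The notation $u\,\dd_x\wedge\dd_y$ means that $\cP^{xy}=-\cP^{yx}=u$. The two oriented tetrahedra give the tensors
\[
S^{k\ell m}=\cP^{kk'}_{\ell'}\cP^{\ell\ell'}_{m'}\cP^{mm'}_{k'},\qquad
G^{im}=\cP^{ij}_{k\ell}\cP^{km}_{k'\ell'}\cP^{k'\ell}_{m'}\cP^{m'\ell'}_{j},
\]
and the flow with $\cQ=\cQ_{1:6}=\Gamma_1+6\Gamma_2$ is
\begin{equation}\label{Flow}
\dd_t\cP^{ij}=\cQ(\cP)^{ij}=S^{k\ell m}\cP^{ij}_{k\ell m}+3(G^{ij}-G^{ji}).
\end{equation}
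We call $S(p)=S^{k\ell m}p_kp_\ell p_m$ the \emph{cubic symbol} of $\cP$.

\begin{define}
A \emph{solution} is a family of bi-vectors which is $C^\infty$ in $(t,x)$ and satisfies~\eqref{Flow}; the time $t$ runs over an interval. It is \emph{of Gevrey class $s$ in time} if for every multi-index $\alpha$ and every compact set there is a constant $C$ such that $|\dd_t^k\dd_x^\alpha\cP|\leqslant C^{k+1}k!^s$ on that set for all $k$. A function is \emph{flat} where all its derivatives vanish.
\end{define}

The main theorem of~\cite{BBK} states that every bi-vector satisfies
\begin{equation}\label{Factor}
\sch{\cP,\cQ(\cP)}=\Diamond(\cP,\sch{\cP,\cP}),
\end{equation}
where $\sch{\cdot,\cdot}$ is the Schouten bracket and $\Diamond$ is a polydifferential operator, linear in its second argument. Formal integrability is a standard consequence.

\begin{proposition}\label{PropFormal}
The formal solution $\sum t^k\cP_k$ of~\eqref{Flow} with Poisson datum $\cP_0$ is Poisson. A solution of Gevrey class $1$ in time which is Poisson at one time is Poisson at all times.
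\end{proposition}
\begin{proof}
The Jacobiator $J=\sch{\cP,\cP}$ satisfies $\dd_tJ=2\Diamond(\cP,J)$. If $J(t_0)=0$, induction gives $\dd_t^kJ(t_0)=0$ for all $k$. In Gevrey class $1$, the function $J(\cdot,x)$ is analytic.
\end{proof}

\subsection{A reduction of the flow}
The following formula is derived in Appendix~\ref{AppMatrix}.

\begin{lemma}\label{LemMatrix}
Split the coordinates into base coordinates $x^i$ and fibre coordinates $y^a$. Let $A^i(x)$ be matrices, put $\cP^{ia}=-\cP^{ai}=(A^iy)^a$, and let the other components be zero. Then $\cQ^{ia}=(B^iy)^a$, where, with summation over base indices,
\begin{multline}\label{Matrix}
B^i=\tr(A^kA^\ell A^m)A^i_{k\ell m}-3\tr(A^i_mA^kA^\ell)A^m_{k\ell}\\
+3(A^k_mA^\ell A^mA^i_{k\ell}-A^i_{k\ell}A^mA^\ell A^k_m)
+3(A^k_\ell A^mA^i_kA^\ell_m-A^\ell_mA^i_kA^mA^k_\ell).
\end{multline}
Moreover, $G^{ij}=-\tr(A^i_kA^j_\ell A^kA^\ell)$, and $G^{ab}$ is a sum of terms $\pm(M_1y)^a(M_2y)^b$. Here $M_1,M_2$ are products of derivatives of the $A^k$, with four factors in total, and each upper base index is contracted with a derivative of another factor.
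\end{lemma}

\begin{example}
For $\cP=a(t,x)\,y\,\dd_x\wedge\dd_y$ the flow becomes
\begin{equation}\label{Scalar}
a_t=a^3a_{xxx}-3a^2a_xa_{xx}.
\end{equation}
\end{example}

\subsection{Main results}

\begin{theor}[Integration]\label{ThLocal}
Let $\cP_0$ be a real-analytic Poisson bi-vector. Suppose that its rank is constant near $x_0$ and that its cubic symbol at $x_0$ is nonzero.
\begin{enumerate}
\item[(i)] Near $(0,x_0)$ there is a solution with $\cP(0)=\cP_0$ such that every $\cP(t)$ is a real-analytic Poisson bi-vector, locally diffeomorphic to $\cP_0$.
\item[(ii)] If $n\geqslant3$, there is another solution with the same datum, also analytic in $x$, whose Jacobiator at $x_0$ is nonzero for all small $t\ne0$.
\end{enumerate}
\end{theor}

If $M$ is connected and the cubic symbol is not identically zero, the hypotheses hold on an open dense subset of $M$. Part (ii) is local, but the Jacobi identity can also be lost on a closed manifold.

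\begin{theor}[Preservation]\label{ThGevrey}
Let $n\geqslant3$ and $s\geqslant1$. All solutions of Gevrey class $s$ in time with Poisson data stay Poisson if and only if $s=1$. More precisely, for every $s>1$ there is a solution of that class on $\R\times M$ which equals a fixed real-analytic Poisson bi-vector for $t\leqslant0$ and is not Poisson for any $t>0$. One can take $M=\R^n$; for $n\geqslant4$ one can take an $n$-torus with a suitable affine structure.
\end{theor}

\begin{theor}[Non-existence]\label{ThNo}
On $\R^n$, $n\geqslant2$, consider the Poisson bi-vector
\begin{equation}\label{Cubic}
\cP_0=(z^2-x^2)\,y\,\dd_x\wedge\dd_y .
\end{equation}
If $n\geqslant3$, let $z$ be the third coordinate and $\Omega$ any neighbourhood of the origin. If $n=2$, let $z$ be a positive constant and $\Omega$ any neighbourhood of the segment $\{|x|\leqslant z,\ y=0\}$. Then for no $T>0$ is there a solution with $\cP(0)=\cP_0$ on $[0,T]\times\Omega$ or on $[-T,0]\times\Omega$.
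\end{theor}

The solutions excluded here are not assumed to be Poisson or to have any symmetry.

\begin{cor}\label{CorDiv}
The formal flow of~\eqref{Cubic} does not converge uniformly on any nonempty open set for any $t\ne0$. Every affine manifold of dimension at least two carries a smooth Poisson structure from which no solution starts.
\end{cor}

\begin{rem}
The degree in~\eqref{Cubic} is minimal. On polynomial bi-vectors of degree at most two, \eqref{Flow} is a polynomial system of ordinary differential equations. Its solutions are analytic in $t$, so Proposition~\ref{PropFormal} applies. The bounds $n\geqslant2$ and $n\geqslant3$ are also optimal, because all bi-vectors vanish if $n=1$ and are Poisson if $n=2$.
\end{rem}

\section{Solution of the integration problem}\label{SecProof}
\subsection{Integration at generic points}
Write $j^3U$ for the array of $y$-derivatives of order at most three of a vector function $U(t,y)$. Consider the Cauchy problem
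\begin{equation}\label{General}
\dd_tU=F(j^3U)+\sum\nolimits_iF_i(j^3U)\,h_i\bigl(R_i(j^3U)\bigr),\qquad U(0)=U_0 .
\end{equation}
The sum is finite, $U_0$ is real-analytic near $y=0$, and $F,F_i,R_i$ are real-analytic near $j^3U_0(0)$. Each $h_i$ is a linear operator on power series of the form $y^\nu\mapsto\lambda_\nu\,y^\ell\cdot y^\nu$, with one fixed coordinate $y^\ell$ and $\lambda_\nu\in[-1,1]$. For $f=\sum f_\nu y^\nu$, put $|f|_r=\sum|f_\nu|r^{|\nu|}$.

A \emph{model} for~\eqref{General} is a function $\tilde U$ whose Taylor series at $t=0$ is the formal solution and which satisfies $|\dd_t^k\tilde U(t)|_r\leqslant C^{k+1}k!^3$ for some $r>0$, all $k$, and all small $|t|$.

\begin{lemma}\label{LemLocal}
\textup{(a)} The formal solution $\sum t^kU_k$ satisfies $|U_k|_r\leqslant C^{k+1}k!^2$ for some $r>0$, and a model exists.

\textup{(b)} Suppose that $c=\dd F/\dd(\dd_1^3U)$ is invertible at $j^3U_0(0)$. Then for every model $\tilde U$ there is a smooth solution $U$ near $(0,0)$, analytic in $y$, such that $U-\tilde U$ is flat at $t=0$ and divisible by $(y^1)^3$.
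\end{lemma}

\begin{proof}
(a) Fix a small $r_0\leqslant1$ and use the Nagumo norms $\|f\|_p=\sup_{r<r_0}(r_0-r)^p|f|_r$. They decrease with $p$, and
\[
\|fg\|_{p+q}\leqslant\|f\|_p\|g\|_q,\qquad\|\dd_jf\|_{p+1}\leqslant e(p+1)\|f\|_p,\qquad\|h_if\|_p\leqslant\|f\|_p .
\]
Put $w_k=\max_{|\alpha|\leqslant3}\|\dd^\alpha U_k\|_{3k}/k!^2$ and $w=\sum_{k\geqslant1}w_kt^k$. Expand the right-hand side of~\eqref{General} in powers of $j^3(U-U_0)$. We obtain a convergent series $\mathcal F$ with nonnegative coefficients such that $(k+1)\|U_{k+1}\|_{3k}\leqslant k!^2\,[t^k]\mathcal F(w)$. Hence $w_{k+1}\leqslant27e^3[t^k]\mathcal F(w)$. So $w$ is majorized by the analytic solution of $\bar w=27e^3t\mathcal F(\bar w)$, which proves the estimate.

We now use the Borel--Ritt--Gevrey theorem~\cite[Ch.~4]{Balser}. It says that a series with coefficients in a Banach space, bounded by $C^{k+1}k!^2$, is the asymptotic expansion of a holomorphic function on any given sector of opening less than $2\pi$, with $k$th derivative bounded by $C_1^{k+1}k!^3$ on bounded closed subsectors. Take a sector containing both real half-axes, restrict to real $t$, and take the real part. This gives a model.

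(b) Consider the Banach space of power series in $y$ with smooth coefficients on $|t|\leqslant\ve$, with the norm
\[
\|f\|=\sum_{k,\nu}\frac{\ve^{k+|\nu|+\nu_1}}{(3k+|\nu|)!}\,\sup_{|t|\leqslant\ve}|\dd_t^k\dd_y^\nu f(t,0)| .
\]
It is a Banach algebra, since $\binom k{k'}\binom\nu{\nu'}\leqslant\binom{3k+|\nu|}{3k'+|\nu'|}$. Its elements are smooth near $(0,0)$ and analytic in $y$. Those flat at $t=0$ form a closed ideal $\mathcal I$. Every fixed derivative $f$ of $\tilde U$ satisfies $\|f-f(0,0)\|\to0$ as $\ve\to0$.

Let $I$ be integration in $y^1$ from $0$. Comparing the weights in the norm, we see that the operators $h_i$, $\dd_tI^3$, and $\dd^\alpha I^3$ with $|\alpha|\leqslant3$, $\dd^\alpha\ne\dd_1^3$, have norm at most $\ve$. They preserve $\mathcal I$. The substitution $U=\tilde U+I^3\psi$, with the components of $\psi$ in $\mathcal I$, therefore turns~\eqref{General} into
\[
c\,\psi=\mathcal E+\mathcal N(\psi).
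\]
Here $\mathcal E$ is the error of $\tilde U$; it is flat, and $\|\mathcal E\|\to0$ as $\ve\to0$. The map $\mathcal N$ preserves flatness, $\mathcal N(0)=0$, and its Lipschitz constant on $\|\psi\|\leqslant\delta$ tends to zero as $\delta,\ve\to0$. Choose $\delta$ and then $\ve$ small, and apply the contraction principle.
\end{proof}

Applied directly to~\eqref{Flow}, this lemma gives no control of the Jacobiator beyond flatness. We apply it instead to an equation for a Darboux chart.

\begin{proof}[Proof of Theorem~\textup{\ref{ThLocal}}]
(i) We first show that any two Casimirs $a,b$ of a Poisson bi-vector $\cP$ satisfy
\begin{equation}\label{Casimir}
\cQ(\cP)(da,db)=0 .
\end{equation}
Add two coordinates $u,v$. The bi-vector $\cP+a\,\dd_u\wedge\dd_v$ is Poisson. Nothing depends on $u,v$, so its tetrahedral velocity is $\cQ(\cP)+\tilde a\,\dd_u\wedge\dd_v$ with $\tilde a=S^{k\ell m}a_{k\ell m}$. The $(i,u,v)$-component of~\eqref{Factor} reads $\cP^{i\ell}\tilde a_\ell+\cQ^{i\ell}a_\ell=0$. Contracting with $b_i$ gives~\eqref{Casimir}.

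The rank of $\cP_0$ is positive, since otherwise $\cP_0$ and $S$ would vanish near $x_0$. Choose a covector $p$ at $x_0$ with $S(p)\ne0$ and $\cP_0(p,\cdot)\ne0$. Complete $y^1=p\cdot(x-x_0)$ to analytic Darboux coordinates $x=\Phi_0(y)$, in which $\cP_0$ is a constant bi-vector $\pi$. The $y$'s consist of coordinates along the symplectic leaves and of Casimirs.

For any chart $\Phi$ near $\Phi_0$, let $\tilde S^{\alpha\beta\gamma}$ be the components in the coordinates $y$ of the tensor $S$ of $\Phi_*\pi$. They depend on the $2$-jet of $\Phi$. With $\mathcal L$ denoting the Lie derivative, put
\[
Z=(D\Phi)^{-1}\tilde S^{\alpha\beta\gamma}\Phi_{\alpha\beta\gamma},\qquad
R=\Phi^*\cQ(\Phi_*\pi)+\mathcal L_Z\pi .
\]
We have $(\Phi_*\pi)^{ij}\circ\Phi=\pi^{\mu\nu}\Phi^i_\mu\Phi^j_\nu$. So in both $\cQ(\Phi_*\pi)$ and $-\Phi_*\mathcal L_Z\pi$, the terms with fourth derivatives of $\Phi$ are
\[
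\tilde S^{\alpha\beta\gamma}\pi^{\mu\nu}(\Phi^i_{\mu\alpha\beta\gamma}\Phi^j_\nu+\Phi^i_\mu\Phi^j_{\nu\alpha\beta\gamma}).
\]
They cancel in $R$, which is thus an analytic function of $j^3\Phi$.

By~\eqref{Factor}, $\sch{\pi,R}=0$. By~\eqref{Casimir}, $R$ has no components with two Casimir indices. Lower the leaf indices with the constant symplectic form. The remaining components of $R$ then make up a closed $2$-form and several closed $1$-forms on each leaf, and the equation $-\mathcal L_Y\pi=R$ asks for their primitives. The radial homotopy along the leaves gives a solution $Y=hR$. It is a linear combination of the operators $y^\nu\mapsto y^\ell\cdot y^\nu/(q+|\nu|_{\rm leaf})$ with $q=1,2$. Therefore
\[
\dd_t\Phi=D\Phi\cdot(Z+hR)=\tilde S^{\alpha\beta\gamma}\Phi_{\alpha\beta\gamma}+D\Phi\cdot hR,\qquad\Phi(0)=\Phi_0,
\]
has the form~\eqref{General}, with $c=S(p)\cdot\mathrm{id}$. Lemma~\ref{LemLocal} gives a solution. Then $\cP(t)=\Phi(t)_*\pi$ is Poisson, and $\dd_t\cP=-\Phi_*\mathcal L_{Z+hR}\,\pi=\cQ(\cP)$.

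(ii) Take affine coordinates centred at $x_0$ with $dx^1=p$, and let $\tilde\cP$ be a model for~\eqref{Flow} itself. By Proposition~\ref{PropFormal}, the function $\sch{\tilde\cP,\tilde\cP}(t,0)$ is flat at $t=0$. Taylor's formula bounds it by $\inf_kC^{k+1}k!^2|t|^k$, which is $O(\varphi^2)$ for $\varphi=\exp(-\kappa|t|^{-1/2})$ and a small $\kappa>0$.

As $n\geqslant3$, there are constant vectors $e,e'$ with $\cP_0(p,\cdot)\wedge e\wedge e'\ne0$ at $0$. Then $\Delta=x^1e\wedge e'$ satisfies $\sch{\cP_0,\Delta}(0)\ne0$. The function $\varphi$ is flat and of Gevrey class $3$, so $\tilde\cP+\varphi\Delta$ is also a model. The solution which Lemma~\ref{LemLocal} attaches to it has the same $1$-jet in $x$ at $x=0$. Its Jacobiator there is $\varphi(t)\bigl(2\sch{\cP_0,\Delta}(0)+o(1)\bigr)$.
\end{proof}

\begin{rem}
The bound $k!^2$ is optimal for the tetrahedral flow. For $\cP=(y+g(t,x))\,\dd_x\wedge\dd_y$, equation~\eqref{Flow} is $g_t=g_{xxx}$. The datum $g=1/(1-x)$ gives the coefficients $(3k)!/k!$ at $x=0$.
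\end{rem}

\subsection{Loss of the Jacobi identity}
The example on a torus rests on an operator on the circle which has an entire family of smooth eigenfunctions.

\begin{lemma}\label{LemCircle}
Let $L=\alpha\dd_x^2+\beta\dd_x+\gamma$ have smooth real coefficients on $\R/2\pi\mathbb Z$. Suppose that $\alpha$ vanishes only at $x_0=0,\pi$, and that at both points $\beta(x_0)\ne0$ and $\beta/\alpha\sim-(x-x_0)^{-3}$. Then there are smooth real functions $E_k$, $k\geqslant0$, not all zero, such that
\[
LE_0=0,\qquad LE_{k+1}=E_k,\qquad\|E_k\|_{C^m}\leqslant C_m^{k+1}k!^{-8/7}\quad\text{for all }m .
\]
\end{lemma}

\begin{proof}
On each of the two open arcs between $0$ and $\pi$, solve $Lu=\lambda u$, $\lambda\in\mathbb C$, with Cauchy data $(1,0)$ and $(0,1)$ at the midpoint. The four solutions are entire in $\lambda$. We claim that on the whole arc
\begin{equation}\label{Growth}
|\dd_x^mu|\leqslant C_m\exp(C_m|\lambda|^{7/8}).
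\end{equation}
Fix $m$, put $\Lambda=|\lambda|+\Lambda_m$ with a large constant $\Lambda_m$, and let $\delta=\Lambda^{-1/8}$. At distance at least $\delta$ from the ends, $(\Lambda^{1/2}u,u')$ solves a first-order system whose matrix is $O(\Lambda^{1/2}\delta^{-3})=O(\Lambda^{7/8})$. Gronwall's inequality gives~\eqref{Growth} there; higher derivatives cost only powers of $\Lambda$.

Now let $x_1=x_0-\delta\leqslant x<x_0$; the other side of $x_0$ is symmetric. Let $K(x)$ be the maximum of $\sum_{j\leqslant m}|u^{(j)}|$ on $[x_1,x]$. Differentiating the equation $m$ times, we find that $h=u^{(m+1)}$ satisfies
\[
\alpha h'+(\beta+m\alpha')h=O(\Lambda K).
\]
Here $\beta+m\alpha'$ is bounded away from zero and has the sign of $\alpha$. Hence $|h|$ decreases wherever $|h|>C\Lambda K$, and so $|h(x)|\leqslant|h(x_1)|+C\Lambda K(x)$. Also $K(x)\leqslant K(x_1)+\int_{x_1}^x(K+|h|)$. Gronwall's inequality now gives a further factor $\exp(C\Lambda\delta)=\exp(C\Lambda^{7/8})$. This proves~\eqref{Growth}. In particular, the solutions extend smoothly to the closed arcs.

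The entire functions with real Taylor coefficients and growth at most $C\exp(C|\lambda|^{7/8})$ form an integral domain. Combine the four solutions with coefficients in this ring. Continuity at $0$ and $\pi$ imposes two linear equations over the ring on four unknowns, so there is a nonzero continuous combination $E(\lambda,x)$. It is smooth on the circle: since $\alpha(x_0)=\alpha'(x_0)=0$ and $\beta(x_0)\ne0$, the equation determines all one-sided derivatives at $x_0$ from the value there. Expand $E=\sum E_k\lambda^k$ and apply Cauchy's inequalities to~\eqref{Growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThGevrey}}]
The case $s=1$ is Proposition~\ref{PropFormal}. For the converse we may assume that $1<s<8/7$. Put $\varphi(t)=\exp(-t^{-1/(s-1)})$ for $t>0$ and $\varphi=0$ for $t\leqslant0$. Then $\sup|\varphi^{(k)}|\leqslant C^{k+1}k!^s$. Taking products with lines or circles, we need only treat $\R^3$ and the $4$-torus.

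On $\R^3$, let $\cP=y\,\dd_x\wedge\dd_y+g(t,x)\,\dd_y\wedge\dd_z$. Here $G=0$ and $S^{xxx}=1$, so the flow is $g_t=g_{xxx}$. The Jacobiator is a nonzero constant multiple of $g$. The Tychonoff series $g=\sum\varphi^{(k)}(t)x^{3k}/(3k)!$ has the required properties, since $g(t,0)=\varphi(t)$.

For the torus, apply Lemma~\ref{LemMatrix} with base coordinates $(x,\zeta)$, fibre $y\in\R^2$, and
\begin{gather*}
A^i=W^iH+V^iN,\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\\
W=r(x)\dd_x+q(x)\dd_\zeta,\qquad V=f(t,x,\zeta)\dd_\zeta .
\end{gather*}
We have $NH=N=-HN$, and a product containing $N$ twice is zero. The traces in~\eqref{Matrix} vanish because $\tr H^3=0$. In each of the two remaining brackets, the terms without $V$ cancel. If the upper index of a factor $V$ is contracted with a derivative, that derivative is $\dd_\zeta$ and must fall on a second $V$; such a product is zero. Thus $V$ survives only in the factor $A^i$.

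The tensor $G^{ij}=-2W^i_kW^kW^j_\ell W^\ell$ is symmetric. So is $G^{ab}$. Indeed, in the terms without $V$ the matrices $M_1,M_2$ are proportional because $H^2=1$. In any other nonzero term $V$ occurs twice, so both are multiples of $N$. The flow therefore reduces exactly to
\[
f_t=-6W^k_mW^mW^\ell f_{k\ell}+6W^k_\ell W^\ell_mW^mf_k .
\]
For $f=e^\zeta g(t,x)$ this is $g_t=Lg$, where
\[
L=-6r\bigl(rr'\dd_x^2+(rq'+r'q-r'^2)\dd_x+(q-r')q'\bigr).
\]
Choose $r=1-\cos x+\frac13\cos^3x$ and $q=-\sin x$. Then $r>0$, $r'=\sin^3x$, and $L$ satisfies the hypotheses of Lemma~\ref{LemCircle}.

Put $g=\sum\varphi^{(k)}(t)E_k(x)$. Since $s<8/7$ and $(k+j)!\leqslant2^{k+j}k!\,j!$, this series converges uniformly with all derivatives and is of Gevrey class $s$ in time. The same estimate shows that it is of class $1$ on $t>0$. It solves $g_t=Lg$ and vanishes for $t\leqslant0$. It is not identically zero, because for $\lambda>0$
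\[
\int_0^\infty e^{-\lambda t}g\,dt=\Bigl(\sum E_k\lambda^k\Bigr)\int_0^\infty e^{-\lambda t}\varphi\,dt .
\]

If $g(t,\cdot)=0$, then $\cP(t)$ is the wedge product of two commuting vector fields, so it is Poisson. Conversely, the $(x,\zeta,a)$-component of the Jacobiator is a nonzero multiple of $([A^\zeta,A^x]y)^a=2rf\,(Ny)^a$. Thus $\cP(t)$ is Poisson exactly when $g(t,\cdot)=0$. By Proposition~\ref{PropFormal}, if this happened at one positive time, it would happen at all of them. So it happens at none.

Finally, restrict to $y\ne0$. The bi-vector is invariant under the commuting affine maps
\[
x\mapsto x+2\pi,\qquad y\mapsto2y,\qquad(\zeta,y^1,y^2)\mapsto(\zeta+1,y^1,e\,y^2).
\]
The quotient is the product of a circle with the mapping torus of a diffeomorphism of the $2$-torus $(\R^2\setminus0)/(y\sim2y)$. That diffeomorphism is isotopic to the identity, so the quotient is a $4$-torus.
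\end{proof}

\subsection{Non-existence of solutions}
We show that a solution with datum~\eqref{Cubic} would be more regular in time than its Taylor series permits.

Equation~\eqref{Flow} is invariant under $\cP(t)\mapsto c\,\cP(c^3t)$ for $c\ne0$, and the reflection $x\mapsto-x$ changes the sign of $\cP_0$. So, after a dilation, it suffices to exclude a solution on $[0,T]$ near the segment
\[
\Sigma=\{|x|\leqslant1,\ \eta=0\},\qquad\eta=(y,\,z-1,\,x^4,\dots,x^n);
\]
for $n=2$ we take $z=1$ and $\eta=y$. Assume that $\cP$ is such a solution. We decrease $T\leqslant1$ whenever necessary, and we write $\rho=1-x^2$.

\begin{lemma}\label{LemReduce}
The function $a=\dd_y\cP^{xy}|_\Sigma$ solves~\eqref{Scalar}, with $a(0,x)=\rho$ and $a(t,\pm1)=0$.
\end{lemma}

\begin{proof}
\emph{The endpoints.} Every monomial of $\cQ$ has at least two factors which are first derivatives. Hence, at a fixed point, $\dd\cP$ solves a homogeneous linear ordinary differential equation with smooth coefficients. At the endpoints of $\Sigma$ the $1$-jet of $\cP_0$ is zero. So $\dd\cP$, and then $\cP$, vanish there for all $t$.

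Homogeneous terms of degrees $d_1,\dots,d_4\geqslant2$ produce in $\cQ$ a term of degree $d$ with $d-2=\sum(d_i-2)$. Thus each finite jet of $\cP$ at an endpoint solves a closed polynomial system of ordinary differential equations. This system preserves the space of series $u\,\dd_x\wedge\dd_y$ with $u$ divisible by $y$, because in each term of $\cQ^{xy}$ three derivatives $\dd_y$ are shared among four factors $u$. By uniqueness, the Taylor series of $\cP(t)$ at both endpoints has this form.

\emph{The equations along $\Sigma$.} The functions $p^{ij}_\nu=\rho^{|\nu|-2}\,\dd_\eta^\nu\cP^{ij}|_\Sigma$ are smooth on $[0,T]\times[-1,1]$. Define the \emph{weight} of $p^{ij}_\nu$ as $|\nu|$ minus the number of indices among $i,j$ which differ from $x$. All weights are at least $-2$. Apart from $a/\rho$, the functions of weight at most $0$ vanish at $t=0$ and are flat at $x=\pm1$. We prove that they vanish identically.

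Put $\xi=\artanh x$, so that $\dd_\xi=\rho\,\dd_x$. The functions $p$ are bounded together with all their $\xi$-derivatives. The expression $\rho^{k+|\mu|-2}\dd_x^k\dd_\eta^\mu\cP|_\Sigma$ equals $\dd_\xi^kp_\mu$ plus lower derivatives of $p_\mu$ with coefficients polynomial in $x$. As $\cQ$ has four factors and six derivatives, \eqref{Flow} gives
\[
\dd_tp^{ij}_\nu=\sigma\,\dd_\xi^3p^{ij}_\nu+R^{ij}_\nu,\qquad\sigma=\rho^{-3}S^{xxx}|_\Sigma .
\]
The function $\sigma$ is smooth up to $x=\pm1$ and equals $1$ at $t=0$; we may assume that $\sigma\geqslant\frac12$. The remainder is a sum of quartic monomials in the $\dd_\xi^kp$, $k\leqslant3$, with coefficients polynomial in $x$. Each monomial has three properties.
\begin{itemize}
\item The weights of its factors add up to that of $p^{ij}_\nu$.
\item A factor with $k=3$ has smaller weight than $p^{ij}_\nu$. Indeed, it comes from $\dd_\eta^\nu(S^{xxx}\cP^{ij}_{xxx})$ when some derivative falls on $S^{xxx}$.
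\item At most one factor has $k\geqslant2$. Indeed, in $G$ the choice $k=\ell=k'=\ell'=x$ makes $\cP^{k'\ell}$ vanish.
\end{itemize}

Let $p_{[-2]}$ and $p_{[-1]}$ be the arrays of functions of weights $-2$ and $-1$. In the equation for $p_{[-2]}$, each monomial of the remainder contains $p_{[-2]}$ differentiated at most twice or $p_{[-1]}$ differentiated at most once. In the equation for $p_{[-1]}$, it contains $p_{[-2]}$ differentiated at most three times or $p_{[-1]}$ differentiated at most twice. Hence $F=(p_{[-2]},\dd_\xi p_{[-2]},p_{[-1]})$ solves a system
\begin{equation}\label{Airy}
F_t=\sigma F_{\xi\xi\xi}+B_2F_{\xi\xi}+B_1F_\xi+B_0F,\qquad F(0)=0,
\end{equation}
whose coefficients are bounded with all derivatives. By flatness at the endpoints, $F$ and its derivatives decay faster than any exponential. Integration by parts gives
\[
\frac12\frac d{dt}\int e^{-\kappa\xi}|F|^2d\xi\leqslant\int e^{-\kappa\xi}\Bigl(\bigl(C-\tfrac34\kappa\bigr)|F_\xi|^2+C_\kappa|F|^2\Bigr)d\xi ,
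\]
with $C$ independent of $\kappa>0$. For large $\kappa$, Gronwall's inequality yields $F=0$.

Now the equations of weight $0$ involve only factors of weight $0$. A monomial made of $a/\rho$ alone can occur only in the equation for $a/\rho$, as one sees from its free indices. So the other functions of weight $0$ also solve a system~\eqref{Airy}, and they vanish. The equation for $a$ is then the same as for the bi-vector $a\,y\,\dd_x\wedge\dd_y$.
\end{proof}

We next make~\eqref{Scalar} semilinear. We may assume that $a/\rho>0$. Differentiating~\eqref{Scalar} at the endpoints gives
\[
a_x(t,\pm1)=\mp2,\qquad a_{xx}(t,1)=-2e^{48t}.
\]
Put $v=a_x$ and $w=aa_{xx}-2a_x^2$. Then $a_t=a^2w_x$, so the form $dx/a-(w+32)\,dt$ is closed. Let $\theta$ be its primitive with $\theta(0,0)=0$. In the variables $(t,\theta)$ we have $w=v_\theta-2v^2$ and $v_t=w_{\theta\theta}+vw_\theta+(w+32)v_\theta$, that is,
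\begin{equation}\label{Semi}
v_t=(v_{\theta\theta}-3vv_\theta-2v^3+32v)_\theta,\qquad v(0)=-2X,\qquad X:=\tanh\theta .
\end{equation}

\begin{lemma}\label{LemSmooth}
This solution satisfies $\sup_\theta|\dd_t^kv(0,\theta)|\leqslant C^{k+1}k!^{3/2}$.
\end{lemma}

\begin{proof}
\emph{A parabolic equation.} Since $a/\rho=1$ at $x=\pm1$, the function $\chi=\theta-\artanh x$ is smooth on $[0,T]\times[-1,1]$. So $x\mapsto X$ is a smooth family of diffeomorphisms of $[-1,1]$. From $w(t,1)=-8$ we get $\chi(t,1)=-24t$, whence
\[
1-X=e^{48t}(1-x)+O((1-x)^2),\qquad v=-2+2e^{48t}(1-x)+O((1-x)^2).
\]
Thus $v+2X$ is divisible by $(1+X)(1-X)^2$; the constant $32$ was chosen for this purpose. Write $v=-2X+mg$ with $m=e^{-\theta}\sech^2\theta$. Then $g$ is $\sech\theta$ times a smooth function of $(t,X)$. So $g$ is smooth in $t$ with values in every Sobolev space $H^j(\R)$, and $g(0)=0$. Using $m'/m=-1-2X$, we obtain
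\[
g_t=Ag+N,\qquad A=\dd_\theta^3-3\dd_\theta^2,\qquad N=-3mgg_{\theta\theta}+R(\theta,g,g_\theta).
\]
Here $R$ is a cubic polynomial in $g,g_\theta$. Its coefficients are independent of $t$ and bounded with all derivatives. Its free term $-72e^\theta\sech^2\theta$ lies in every $H^j$.

This equation is parabolic in the reversed time $\tau=T-t$. On $0\leqslant\tau\leqslant T$, use the spaces $\mathcal X=L^\infty H^2\cap L^2H^3$ and $\mathcal Y=L^2H^1$. The energy inequality in $H^2$ gives
\begin{equation}\label{Energy}
\|f\|_{\mathcal X}\leqslant C\|(\dd_\tau+A)f\|_{\mathcal Y}\qquad\text{if }f|_{\tau=0}=0 .
\end{equation}
The constants here and below do not depend on $T\leqslant1$ or on $k$.

\emph{Time derivatives.} Put $g_k=\tau^{2k}\dd_\tau^kg$ and $N_k=\tau^{2k}\dd_\tau^kN$. For $k\geqslant1$,
\[
(\dd_\tau+A)g_k=2k\tau^{-1}g_k-N_k,\qquad g_k=-\tau^2(Ag_{k-1}+N_{k-1}).
\]
Take the Fourier transform in $\theta$, with dual variable $\omega$, and write $\langle\omega\rangle^2=1+\omega^2$. Fix a large constant $b$. Where $\tau\langle\omega\rangle^2\geqslant bk$, we have $2k\tau^{-1}|\hat g_k|\leqslant2b^{-1}\langle\omega\rangle^2|\hat g_k|$; this is absorbed by the left-hand side of~\eqref{Energy}. Elsewhere $\tau\langle\omega\rangle\leqslant(bk)^{1/2}$, and the second identity gives
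\[
2k\tau^{-1}|\hat g_k|\leqslant8b^{1/2}k^{3/2}\langle\omega\rangle^2|\hat g_{k-1}|+2k|\hat N_{k-1}| .
\]
Therefore
\begin{equation}\label{Step}
\|g_k\|_{\mathcal X}\leqslant C\|N_k\|_{\mathcal Y}+Ck^{3/2}\bigl(\|g_{k-1}\|_{\mathcal X}+\|N_{k-1}\|_{\mathcal Y}\bigr).
\end{equation}

\emph{Summation.} For an integer $K$, set
\[
\mathcal G(\ve)=\sum_{k=0}^K\frac{\ve^k\|g_k\|_{\mathcal X}}{k!^{3/2}},\qquad
\mathcal H(\ve)=\sum_{k=0}^K\frac{\ve^k\|N_k\|_{\mathcal Y}}{k!^{3/2}} .
\]
The operators $\tau^{2k}\dd_\tau^k$ obey the Leibniz formula, and $H^1(\R)$ is an algebra. Hence $\mathcal H\leqslant C\mathcal G^2+CT^{1/2}(1+\mathcal G)^3$. By~\eqref{Step}, $\mathcal G\leqslant\|g\|_{\mathcal X}+C\mathcal H+C\ve(\mathcal G+\mathcal H)$. So there are positive constants $\ve_0$ and $C_1$, independent of $K$ and $T$, such that
\[
\mathcal G\leqslant2\|g\|_{\mathcal X}+C_1\mathcal G^2+C_1T^{1/2}(1+\mathcal G)^3\qquad\text{for }0\leqslant\ve\leqslant\ve_0 .
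\]
Let $\delta=1/(2C_1)$. Since $g=0$ at $t=0$, we can choose $T$ so small that $2\|g\|_{\mathcal X}+C_1T^{1/2}(1+\delta)^3<\delta/2$. Then $\mathcal G(0)<\delta$, and $\mathcal G\ne\delta$ on $[0,\ve_0]$. By continuity, $\mathcal G(\ve_0)<\delta$ for every $K$. At $\tau=T$ this gives $\|\dd_t^kg(0)\|_{H^2}\leqslant\delta(\ve_0T^2)^{-k}k!^{3/2}$. The lemma follows because $m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThNo}}]
Since $\dd_\theta=(1-X^2)\dd_X$, equation~\eqref{Semi} shows that $\dd_t^kv(0)/k!$ is a polynomial in $X$ of degree at most $3k+1$. Write its coefficient of $X^{3k+1}$ as $-2(-3)^kd_k$. By Chebyshev's inequality, the absolute value of this coefficient is at most $2^{3k}$ times the maximum modulus of the polynomial on $[-1,1]$. So Lemma~\ref{LemSmooth} implies $|d_k|\leqslant C^{k+1}k!^{1/2}$.

On the other hand, comparison of the leading coefficients in~\eqref{Semi} gives $d_0=1$ and
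\begin{equation}\label{Rec}
d_{k+1}=(3k+1)(3k+2)d_k-3(3k+2)\sum_{i+j=k}d_id_j-8\sum_{i+j+\ell=k}d_id_jd_\ell .
\end{equation}
In Appendix~\ref{AppRec} we prove that $|d_k|\geqslant k!$ for $k\geqslant7$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{CorDiv}}]
The coefficient $\cP_k$ is a polynomial of degree at most $3k+3$. Uniform convergence on an open set for some $t\ne0$ would give $|\cP_k|\leqslant C^{k+1}$ on a small cube. Chebyshev's growth estimate, applied in each variable, extends such a bound to any complex polydisc, with a larger $C$. For small $t$ the series would then define an analytic solution, which Theorem~\ref{ThNo} excludes.

For the second claim, multiply~\eqref{Cubic} by a cut-off function equal to $1$ on a small $\Omega$, taking $z$ small if $n=2$. The product is still Poisson, and it can be placed in any affine chart.
\end{proof}

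\section*{Discussion}
\subsection*{Triviality and integrability}
If $\cQ(\cP_0)$ is a Poisson coboundary, the flow of a trivializing vector field gives locally a curve of Poisson structures tangent to $\cQ(\cP_0)$. This curve need not solve~\eqref{Flow}. Indeed, \eqref{Cubic} is a Nambu bracket, so for $n\leqslant4$ its tetrahedral cocycle is trivial by~\cite{B2D,BLK,JSK}. Still no solution starts from it.

\subsection*{Remaining cases}
Our arguments leave two cases undecided.

\begin{open}
Can a solution lose the Jacobi identity on a \emph{closed} affine manifold of dimension three?
\end{open}

\begin{open}
Does Theorem~\ref{ThLocal}(i) hold at generic points when the cubic symbol vanishes identically?
\end{open}

\appendix
\section{Proof of Lemma~\ref{LemMatrix}}\label{AppMatrix}
In a nonzero term, each factor $\cP$ has exactly one upper fibre index and at most one lower fibre index.

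Consider $S^{k\ell m}\cP^{ia}_{k\ell m}$. If $k,\ell,m$ are base indices, then $S^{k\ell m}=\tr(A^kA^\ell A^m)$. If $k$ is a fibre index, then $S^{k\ell m}=-(A^{k'}A^\ell A^m_{k'}y)^k$. The fibre index can take three positions, which together contribute $-3A^i_{k\ell}A^mA^\ell A^k_m$ to $B^i$.

In $G^{ia}=\cP^{ij}_{k\ell}\cP^{ka}_{k'\ell'}\cP^{k'\ell}_{m'}\cP^{m'\ell'}_j$, the index $j$ is a fibre index and $k$ is a base index. The other two fibre indices are $(\ell,\ell')$, $(\ell,m')$, or $(k',m')$. These choices give, respectively, the matrices
\[
A^k_{k'}A^{m'}A^i_kA^{k'}_{m'},\qquad-\tr(A^i_kA^{k'}A^{\ell'})A^k_{k'\ell'},\qquad A^k_{\ell'}A^\ell A^{\ell'}A^i_{k\ell}
\]
acting on $y$. In $G^{ai}$, the summed fibre indices must be $k,k',m'$, which gives $A^j_\ell A^i_{\ell'}A^\ell A^{\ell'}_j$. Substitution in~\eqref{Flow} yields~\eqref{Matrix}.

If both free indices of $G$ are base indices, the fibre indices must be $j,k,k',m'$; this gives the stated trace. If both are fibre indices, then $j,k$ are base indices, and the same three choices as above give
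\[
-A^j_kA^{k'}_{m'}y\otimes A^k_{k'}A^{m'}_jy+A^j_kA^{k'}A^{\ell'}_jy\otimes A^k_{k'\ell'}y-A^j_{k\ell}y\otimes A^k_{\ell'}A^\ell A^{\ell'}_jy .
\]
This proves the lemma.

\section{Growth of the coefficients}\label{AppRec}
Recurrence~\eqref{Rec} gives $d_1=-12$. For $k\geqslant1$, separating the terms which contain $d_0$, we rewrite it as
\[
d_{k+1}=\Lambda_kd_k-(9k+30)D_k-8T_k,\qquad\Lambda_k=9k^2-9k-34 .
\]
Here $D_k=\sum d_id_j$ and $T_k=\sum d_id_jd_\ell$, the sums being over positive indices with total $k$. The first values are as follows.
\[
\begin{array}{r|r|r|r|r}
k&\Lambda_k&D_k&T_k&d_{k+1}\\\hline
1&-34&0&0&408\\
2&-16&144&0&-13\,440\\
3&20&-9\,792&-1\,728&303\,168\\
4&74&489\,024&176\,256&-11\,251\,200\\
5&146&-18\,243\,072&-11\,798\,784&-180\,054\,528\\
6&236&698\,047\,488&593\,699\,328&-105\,878\,452\,224
\end{array}
\]
Put $\mu_j=1$ for $1\leqslant j\leqslant6$ and $\mu_j=|d_j|/27^j$ for $j\geqslant7$, and let $q_j=\mu_j/\mu_{j-1}$. The table shows that $|d_j|\leqslant27^j\mu_j$ for all $j\geqslant1$ and that $10.12<q_7<10.13$. We prove by induction that the sequence $q_j$ is nondecreasing and that $q_j\geqslant j$ for $j\geqslant7$.

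Suppose that this holds up to the index $k\geqslant7$. Then $\mu_i\mu_j\leqslant\mu_{i-1}\mu_{j+1}$ for $2\leqslant i\leqslant j<k$. Hence
\[
27^{-k}|D_k|\leqslant2\mu_{k-1}+(k-3)\mu_{k-2},\qquad27^{-k}|T_k|\leqslant\tbinom{k-1}2\mu_{k-2},
\]
and therefore
\[
|27q_{k+1}-\Lambda_k|\leqslant e_k:=\frac{18k+60}{q_k}+\frac{13k^2-9k-82}{q_kq_{k-1}} .
\]
For $k=7$ we have $\Lambda_7=344$ and $e_7=678/q_7<67$, so $q_8>277/27>q_7>8$. For $k\geqslant8$, the induction hypothesis gives $e_k<25.5+14<40$. As $\Lambda_k-\Lambda_{k-1}=18(k-1)\geqslant126$, we obtain
\[
27q_{k+1}>\Lambda_k-40>\Lambda_{k-1}+67>27q_k .
\]
Also $\Lambda_k-40\geqslant27(k+1)$. This completes the induction, and it follows that $|d_k|\geqslant k!$ for all $k\geqslant7$.

\end{document}
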